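\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Z{{\mathbb Z}}
\newcommand\slex{<_{sl}}
\newcommand\Geo{\mathsf{Geo}}
\newcommand\NearGeo{\mathsf{NearGeo}}
\newcommand\SL{\mathsf{SL}}
\newcommand\ConjGeo{\mathsf{ConjGeo}}
\newcommand\ConjSL{\mathsf{ConjSL}}
\newcommand\ConjMin{\mathsf{ConjMinLenSL}}
\newcommand\sphcs{{\widetilde\sigma}}

\begin{document}

\title[Elementary proofs for conjugacy languages]
{Elementary proofs of regularity for conjugacy languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short combinatorial proof of the theorem of Ciobanu, Hermiller,
Holt and Rees that, over every ordered generating set, a virtually cyclic
group has regular shortlex conjugacy language and rational conjugacy growth
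series. We also derive their regularity theorem for conjugacy geodesics in
word hyperbolic groups directly from slim triangles.
Neither proof uses automatic structures.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The conjugacy classes of a finitely generated group can be counted by
choosing a shortest word for each of them, and when the chosen words form a
regular language the resulting growth series is rational.
Languages of shortest words for conjugacy classes were investigated by
Ciobanu and Hermiller~\cite{CH}, and then by Ciobanu, Hermiller, Holt and
Rees~\cite{CHHR}. In this paper we give simpler proofs of the two main
results of~\cite{CHHR} that hold for all generating sets, one for virtually
cyclic groups and one for word hyperbolic groups.

We first fix notation, which follows~\cite{CHHR}.
Throughout, $X$ is a finite, inverse-closed, totally ordered generating set
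of a group $G$, and $\pi:X^*\to G$ evaluates words.
A word $w$ has length $l(w)$, and its formal inverse $w^{-1}$ is a word of
the same length. Subwords are always contiguous, and $=_G$ is equality after
evaluation; in products of words with group elements we suppress $\pi$.
For a word $v$ we put $v^*=\{v^k\mid k\ge0\}$ and $v^+=\{v^k\mid k\ge1\}$.
We write $|g|$ for the word length of $g\in G$, $|g|_c$ for the least length
of a conjugate of $g$, and $B_n$ for the ball $\{g\in G\mid |g|\le n\}$.
For words, $|w|$ means $|\pi(w)|$.
The {\em shortlex} ordering $\slex$ compares words by length, and breaks
ties lexicographically.

The languages that concern us are
\begin{align*}
\Geo&:=\{w\in X^*\mid l(w)=|w|\},\\
\ConjGeo&:=\{w\in X^*\mid l(w)=|\pi(w)|_c\},\\
\SL&:=\{w\in X^*\mid \text{no $z\slex w$ represents $\pi(w)$}\},\\
\ConjSL&:=\{w\in X^*\mid \text{no $z\slex w$ represents a conjugate of
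$\pi(w)$}\},
\end{align*}
together with $\ConjMin:=\ConjGeo\cap\SL$.
Note that $\ConjSL\subseteq\SL$, and that subwords of words in $\SL$ lie in
$\SL$, since replacing a subword by a shortlex smaller one makes the whole
word smaller.
The {\em spherical conjugacy growth series} $\sphcs$ is the generating
function that counts the words of $\ConjSL$ by length; it is rational
whenever $\ConjSL$ is regular. For the basic properties of regular
languages we refer to~\cite{HU}.

Section~\ref{sec:cyclic} deals with virtually cyclic groups.
Theorem~\ref{thm:cyclic} shows that $\ConjSL$ is regular, which is
\cite[Thm.~4.2]{CHHR} and gives one direction of Rivin's conjecture
\cite[Conj.~13.1]{Rivin} that a word hyperbolic group has rational $\sphcs$
exactly when it is virtually cyclic. (The other direction is due to
Antol\'in and Ciobanu~\cite{ACgrowth}.)
The proof in~\cite{CHHR} regards $G$ as a word hyperbolic group, takes the
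biautomatic structure on its geodesics, and compares a word with its
conjugates using the two-tape automata of \cite[Lemma~8.1]{GS}.
The extension to rational subsets by Carvalho and Monteiro
\cite[Thm.~6.1]{CM} takes the same route.
Evetts~\cite{Evetts} has proved that $\sphcs$ is rational for all virtually
abelian groups, by means of polyhedral sets.

Our proof needs no geometry and constructs no automaton. It has two steps.
The pigeonhole principle places $\SL$ inside finitely many sets $uv^*s$
(Lemma~\ref{lem:periodic}), and within each of these, membership of
$\ConjSL$ survives the deletion of a repeated $v$ (Lemma~\ref{lem:delete}).
The first step belongs to a familiar circle of ideas:
Justin~\cite{Justin} applied combinatorics on words to groups of linear
growth, and Ehrenfeucht and Rozenberg~\cite{ER} (see also \cite[Thm.~2]{CN})
showed that any language with boundedly many subwords of each length lies in
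a finite union of sets $uv^*s$. We give a direct argument for the case at
hand. The second step is what replaces the two-tape automata, and we have
not seen it elsewhere.

Section~\ref{sec:hyperbolic}, which is independent of
Section~\ref{sec:cyclic}, deals with word hyperbolic groups.
Theorem~\ref{thm:hyperbolic} shows that $\ConjGeo$ and $\ConjMin$ are
regular, which is \cite[Thm.~3.1]{CHHR}.
Two proofs appear in~\cite{CHHR}, using respectively biautomaticity and the
falsification by fellow traveler property. Both rest on the lemma
\cite[III.$\Gamma$.2.9]{BH} about conjugate cyclic geodesics, and so both
have to control all cyclic permutations of a word; the same is true of the
``neighbouring shorter conjugate'' property of~\cite{ACgen}.
The simplification here is that cyclic permutations can be dispensed with:
Lemma~\ref{lem:local}, a variant of the usual slim quadrilateral argument,
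shortens the given element itself by a bounded conjugator.
The rest of the section is an adaptation of Cannon's cone type
argument~\cite{Cannon}, together with the device of
\cite[Prop.~3.7]{CHHR} of testing conjugates against near-geodesic words.

The results of~\cite{CHHR} on particular generating sets of virtually
abelian, Artin and Garside groups are not considered here.
Apart from elementary facts about regular languages, everything that we use
is proved below.

\section{Shortlex conjugacy languages in virtually cyclic groups}
\label{sec:cyclic}

For the two lemmas of this section, let $G$ be infinite and virtually
cyclic, and fix a normal subgroup $H=\langle x\rangle\cong\Z$ of finite
index $m$. The only automorphisms of $H$ are the identity and inversion, so
\begin{equation}\label{eq:pm}
\text{every conjugate of an element $h\in H$ is equal to $h$ or $h^{-1}$.}
\end{equation}

\begin{lemma}\label{lem:periodic}
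The language $\SL$ is contained in a finite union of sets $uv^*s$, where
$u,v,s\in X^*$ and $\pi(v)\in H$.
\end{lemma}

\begin{proof}
Let $T$ be a transversal of $H$ containing $1$. Choose $c$ so that each
product $ta$, with $t\in T$ and $a\in X$, has the form $x^it'$ with
$|i|\le c$ and $t'\in T$. By induction on $n$, each element of $B_n$ has the
form $x^it$ with $|i|\le cn$ and $t\in T$; since $B_n=B_n^{-1}$, it also has
the form $t^{-1}x^i$ with $|i|\le cn$ and $t\in T$.
Now $t^{-1}x^igx^jt'=t^{-1}x^{i\pm j}gt'$ by~\eqref{eq:pm}, and so for every
$g\in G$ the set $B_ngB_n$ has at most $m^2(4cn+1)$ elements.
Fix $n$ with
\[ (n+1)^2>m^2(4cn+1). \]

The finitely many words of length less than $2n$ can be covered using empty
$v$, so let $w\in\SL$ have length at least $2n$. For $0\le i,j\le n$, the
subword obtained by erasing the first $i$ and the last $j$ letters of $w$
represents an element of $B_n\pi(w)B_n$. Hence two different pairs $(i,j)$
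and $(i',j')$ give the same element. Both subwords lie in $\SL$, so they are
the same word $y$. In particular $i+j=i'+j'$, and we may assume that $i<i'$.

Let $u$ and $uv_0$ be the prefixes of $w$ of lengths $i$ and $i'$.
Both $uy$ and $uv_0y$ are prefixes of $w$, so $y$ is a prefix of $v_0y$, and
hence of $v_0^ky$ for all $k$. As $v_0$ is non-empty, $y$ is a prefix of a
power of $v:=v_0^m$. Therefore $w\in uv^*s$ for some $s$, where
$\pi(v)\in H$, $l(u)\le n$, $l(v)\le mn$ and $l(s)\le mn+n$.
There are only finitely many such triples $(u,v,s)$.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $u,v,s\in X^*$ with $\pi(v)\in H$. If $uvvs\in\ConjSL$, then
$uvs\in\ConjSL$.
\end{lemma}

\begin{proof}
Suppose that some word $z\slex uvs$ represents a conjugate of $uvs$, and put
$h:=\pi(uvu^{-1})\in H$. Since $uvvs=_G h\cdot uvs$, it follows
from~\eqref{eq:pm} that $uvvs$ is conjugate to $hz$ or to $h^{-1}z$.
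We obtain a contradiction by representing each of these two elements by a
word that precedes $uvvs$.

If $z=uvs'$ for some word $s'$, then $s'\slex s$, and the words $uvvs'$ and
$us'$ will do.

Otherwise, either $z$ is shorter than $uvs$, or it has the same length and
first differs from $uvs$, by a smaller letter, within the prefix $uv$.
In both cases $zv$ and $zv^{-1}$ precede $uvvs$. These two words represent
$hz$ and $h^{-1}z$ in some order, because $zvz^{-1}=_G h^{\pm1}$
by~\eqref{eq:pm}.
\end{proof}

\begin{theorem}\label{thm:cyclic}
Let $G$ be a virtually cyclic group, with any ordered generating set $X$.
Then $\ConjSL$ is the union of a finite set and finitely many sets of the
form $uv^+s$. In particular, $\ConjSL$ is regular and $\sphcs$ is rational.
\end{theorem}

\begin{proof}
If $G$ is finite then so is $\ConjSL$. Otherwise $\ConjSL\subseteq\SL$ is
covered by the finitely many sets $uv^*s$ of Lemma~\ref{lem:periodic}.
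For each of them, Lemma~\ref{lem:delete} with $uv^{k-1}$ in place of $u$
gives
\[ uv^{k+1}s\in\ConjSL\ \Longrightarrow\ uv^ks\in\ConjSL\qquad(k\ge1). \]
So $\ConjSL$ either contains $uv^+s$ or meets $uv^*s$ in a finite set.
\end{proof}

\section{Conjugacy geodesics in word hyperbolic groups}
\label{sec:hyperbolic}

Now let $G$ be word hyperbolic, and let $d(g,h)=|g^{-1}h|$ be the metric of
its Cayley graph over $X$. We write $[g,h]$ for a geodesic from $g$ to $h$.
Fix a positive integer $\delta$ such that each side of a geodesic triangle
lies within distance $\delta$ of the union of the other two. Drawing a
diagonal shows that each side of a geodesic quadrilateral lies within
$2\delta$ of the union of the other three.

\subsection{Shortening by a bounded conjugator}

\begin{lemma}\label{lem:local}
If $|g|>|g|_c$ and $|g|\ge8\delta+4$, then $|p^{-1}gp|<|g|$ for some
$p\in B_{8\delta+2}$.
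\end{lemma}

\begin{proof}
For $q\in G$, put $f(q):=|q^{-1}gq|=d(q,gq)$. Choose $p$ with $f(p)<|g|$ and
with $r:=|p|$ as small as possible, and let $\lambda:=f(p)$.
Then $r\ge1$, and a neighbour $p'$ of $p$ with $|p'|=r-1$ satisfies
\begin{equation}\label{eq:upper}
|g|\le f(p')\le\lambda+2.
\end{equation}
In particular $\lambda\ge8\delta+2$.

Consider a geodesic quadrilateral with corners $1,p,gp,g$. Every vertex $q$
of the side $[p,gp]$ satisfies
\[ f(g^{-1}q)=f(q)\le d(q,gp)+d(gp,gq)=d(q,gp)+d(p,q)=\lambda<|g|. \]
So, by the minimality of $r$,
\begin{equation}\label{eq:far}
d(1,q)\ge r\quad\text{and}\quad d(g,q)\ge r.
\end{equation}

Let $q_1$ and $q_2$ be the vertices of $[p,gp]$ at distance $4\delta+1$ from
$p$ and from $gp$, respectively. Each is more than $4\delta$ from both ends
of that side, and each $q_i$ is within $2\delta$ of a point $y_i$ on another
side. By~\eqref{eq:far}, $y_i$ is at least $r-2\delta$ from both $1$ and
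$g$. If $y_i$ lay on $[1,p]$ or on $[g,gp]$, which have length $r$, it would
therefore be within $2\delta$ of $p$ or $gp$, and $q_i$ would be within
$4\delta$ of that corner. Hence $y_1$ and $y_2$ both lie on $[1,g]$.
Since $d(q_1,q_2)=\lambda-8\delta-2$, we get
\[ |g|\ \ge\ 2(r-2\delta)+d(y_1,y_2)\ \ge\ 2r+\lambda-16\delta-2. \]
Comparison with~\eqref{eq:upper} gives $r\le8\delta+2$.
\end{proof}

\subsection{Near-geodesic words}

Define the {\em defect} of a word $w$ to be $e(w):=l(w)-|w|$, and for
$k\ge0$ let $\NearGeo_k:=\{w\in X^*\mid e(w)\le k\}$; thus
$\NearGeo_0=\Geo$. Appending a letter to a word increases its defect by $0$,
$1$ or $2$.
The {\em cone} of a word $u$ in a language $L$ is $\{v\mid uv\in L\}$, and
the Myhill--Nerode theorem~\cite{HU} says that $L$ is regular if and only if
it has finitely many distinct cones.

The next two statements are known (see \cite[Prop.~3.6]{CHHR} and
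\cite[Thms.~3.4.5,\,2.5.1]{ECHLPT} for the second). We include proofs so
that no part of the argument is left to the theory of automatic groups.

\begin{lemma}\label{lem:near}
Suppose that $|gh|\ge|g|+|h|-k$, and let $y$ be the vertex at distance
$\min\{|g|,|gh|\}$ from $1$ on a geodesic $[1,gh]$.
Then $d(y,g)\le k+2\delta$.
\end{lemma}

\begin{proof}
If $|gh|<|g|$, then $d(y,g)=|h|<k$. Otherwise $|y|=|g|$, and $y$ is within
$\delta$ of a point $y'$ on $[1,g]$ or on $[g,gh]$.
In the first case $d(1,y')\ge|g|-\delta$, so $d(y',g)\le\delta$.
In the second $d(y',gh)\ge|gh|-|g|-\delta\ge|h|-k-\delta$, so
$d(y',g)\le k+\delta$.
\end{proof}

\begin{proposition}\label{prop:cones}
The languages $\NearGeo_k$, for $k\ge0$, and $\SL$ are regular.
\end{proposition}

\begin{proof}
These languages are prefix-closed, so we need only count the cones of words
that belong to them.

Let $R:=k+2+2\delta$. To $u\in\NearGeo_k$ attach the function
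$\tau_u(b):=|ub|-l(u)$ on $B_R$. Its values are integers between $-k-R$ and
$R$, so finitely many such functions occur, and it is enough to show that
$\tau_u$ determines the cone of $u$. Suppose that $\tau_u=\tau_{u'}$, and
that $v$ is a shortest word lying in just one of the two cones, say with
$e(u'v)\le k<e(uv)$. Then $v$ is non-empty, and erasing its last letter
gives a word in both cones, so $e(uv)\le k+2$.
Hence $|uv|\ge|u|+|v|-(k+2)$, and Lemma~\ref{lem:near} provides $b\in B_R$
with $|uv|=|ub|+|b^{-1}v|$. But now
\[ |u'v|-l(u')\le\tau_{u'}(b)+|b^{-1}v|=\tau_u(b)+|b^{-1}v|=|uv|-l(u), \]
so $e(u'v)\ge e(uv)$, a contradiction.

For $u\in\SL$, let $S(u)$ be the set of $b\in B_{2\delta}$ such that $ub$ is
represented by a word $z\slex u$ with $l(z)=l(u)$. We claim that
\[ uv\in\SL\iff uv\in\Geo,\ \ v\in\SL,\ \text{ and }\
|b^{-1}v|>l(v)\text{ for all }b\in S(u). \]
The first two conditions are clearly necessary. So is the third, since
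otherwise $z$ followed by a geodesic word for $b^{-1}v$ would precede $uv$.
Conversely, suppose that $uv\in\Geo$ and $v\in\SL$, but $uv\notin\SL$.
Write the shortlex least word for $uv$ as $zz'$, with $l(z)=l(u)$ and
$l(z')=l(v)$. Then $z\ne u$ because $v\in\SL$, and so $z\slex u$.
By Lemma~\ref{lem:near} with $k=0$, the element $b:=\pi(u^{-1}z)$ lies in
$B_{2\delta}$, and hence in $S(u)$, while $|b^{-1}v|\le l(z')=l(v)$.
This proves the claim. So the cone of $u$ in $\SL$ is determined by $S(u)$
and the cone of $u$ in $\Geo$, for which there are finitely many
possibilities.
\end{proof}

\subsection{Regularity of the conjugacy languages}

\begin{theorem}\label{thm:hyperbolic}
Let $G$ be a word hyperbolic group, with any ordered generating set $X$.
Then $\ConjGeo$ and $\ConjMin$ are regular.
\end{theorem}

\begin{proof}
A word $w$ with $l(w)\ge8\delta+4$ lies in $\ConjGeo$ if and only if
$|\alpha^{-1}w\alpha|\ge l(w)$ for all words $\alpha$ of length at most
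$8\delta+2$. Indeed, the condition is plainly necessary; conversely, for
empty $\alpha$ it says that $w$ is geodesic, and then
Lemma~\ref{lem:local} applies. So $\ConjGeo$ differs in finitely many words
from
\[ \bigcap_{l(\alpha)\le8\delta+2}
\{w\in X^*\mid \alpha^{-1}w\alpha\in\NearGeo_{2l(\alpha)}\}. \]
Each of the finitely many sets in this intersection is regular, since it is
accepted by a deterministic automaton for $\NearGeo_{2l(\alpha)}$
(Proposition~\ref{prop:cones}) after a change of start and accept states.
Hence $\ConjGeo$ is regular and, by Proposition~\ref{prop:cones} again, so
is $\ConjMin=\ConjGeo\cap\SL$.
\end{proof}

\end{document}
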